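\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ncal}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Transport equations and expansive flows in Hilbert space}
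\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a logarithmic factor, when the theory of expansive one-sided Lipschitz flows extends to a Hilbert space. The size of the velocity field and its one-sided Lipschitz bound are measured with a positive operator $Q$. If $Q$ is trace class, forward trajectories are unique outside a set that is meager and null for every Gaussian measure with covariance $Q$. The flow is then stable and has bounded compression, and the continuity and transport equations are well posed. If the eigenvalues of $Q$ are at least $k^{-1}(\log k)^{11}$, uniqueness can fail everywhere: we construct an autonomous field with relatively compact range and Lipschitz backward flow for which a continuum of trajectories leaves every point of the space. In particular, the usual one-sided Lipschitz condition gives no almost-everywhere theory in infinite dimensions, with respect to any measure.
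\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ be a real separable Hilbert space, $T>0$, and $b:[0,T]\times H\to H$. This paper concerns the forward flow
\begin{equation}\label{ODE}
\del_t\phi_{t,s}(x)=b(t,\phi_{t,s}(x)),\quad 0\le s\le t\le T,\qquad \phi_{s,s}(x)=x,
\end{equation}
the initial value problem for the continuity equation
\begin{equation}\label{CE}
\del_t\mu+\dv(b\mu)=0,
\end{equation}
and the terminal value problem for the transport equation
\begin{equation}\label{TE}
\del_tu+\ip{b}{\nabla u}=0,\qquad u(T,\cdot)=u_T.
\end{equation}
The field may be discontinuous, and it is expansive in the sense that
\begin{equation}\label{OSL}
\ip{b(t,x)-b(t,y)}{x-y}\ge -C(t)|x-y|^2\quad\text{for some }C\in L^1_+([0,T]).
\end{equation}

Condition \eqref{OSL} prevents trajectories from merging. It allows them to branch, as they do at the origin for $b(x)=\sgn x$. When $H=\RR^d$, branching is exceptional. Cardaliaguet and Souganidis \cite{CS} proved that the forward trajectory is unique for almost every initial point. Lions and Seeger \cite{LS}, building on the work of Bouchut, James, and Mancini \cite{BJM}, obtained a full theory for \eqref{ODE}--\eqref{TE}. These fields fall outside the theories of DiPerna and Lions \cite{DL} and Ambrosio \cite{A}, because their divergence can be a singular measure; see \cite{ABRV} for recent finite-dimensional results on such fields.

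Motivated by mean field games, Lions and Seeger \cite[Section 1.2]{LS} ask for an extension of their theory to infinite dimensions. Their method does not carry over. It inverts the backward flow by means of its Jacobian and Lebesgue measure, and its basic constant is $\exp(d\int C)$. There is a substantial literature on nonsmooth flows in infinite dimensions, beginning with Cruzeiro \cite{Cr} and including Sobolev and $BV$ fields \cite{AF,AT,DFR,KR,Tr}. In those works the divergence relative to a reference measure is a function, and uniqueness is proved among absolutely continuous solutions or regular flows. They do not apply when the divergence is singular, and they do not address uniqueness among all trajectories.

Our purpose is to answer the question of \cite{LS} for the problems \eqref{ODE}--\eqref{TE}.

\subsection{Main results}

Fix an orthonormal basis $(e_k)$ and a bounded operator $Q$ with $Qe_k=q_ke_k$ and $q_k>0$. We consider Borel fields such that
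\begin{equation}\label{A}
\left\{
\begin{aligned}
&\text{for some }C_0,C_1\in L^1_+([0,T])\text{ and all }t\in[0,T],\ x,y\in H,\\
&b(t,x)\in C_0(t)(1+|x|)\,Q(\overline B_1)\quad\text{and}\\
&\ip{b(t,x)-b(t,y)}{x-y}\ge -C_1(t)\ip{Q(x-y)}{x-y}.
\end{aligned}
\right.
\end{equation}
In finite dimensions, \eqref{A} is exactly the hypothesis of \cite{LS}, whatever $Q$ is. In infinite dimensions the decay of the $q_k$ is decisive.

\subsubsection{The trace class regime}

In Section \ref{sec:trace} we assume $\tr Q<\infty$, and we show that the finite-dimensional picture persists (Theorems \ref{T:flow} and \ref{T:PDE}). Every point is the origin of a trajectory. The set of points with more than one trajectory is meager, and it is null for the Gaussian measure $\gamma_a$ with covariance $Q$ and \emph{arbitrary} mean $a\in H$. The resulting flow is stable under approximation of $b$ and has bounded compression with respect to $\gamma_a$. The continuity equation has exactly one probability solution for each datum with finite first moment that is absolutely continuous with respect to $\gamma_a$, and the transport equation is well posed in Lebesgue spaces.

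The Jacobian is replaced by a single inequality: along \emph{any} random trajectory, the relative entropy with respect to $\gamma_a$ increases by a bounded amount. Branching into $n$ pieces is incompatible with this bound for large $n$. The Gaussian smoothing computation behind the inequality is adapted from the entropic Kneser--Poulsen theorem of Aishwarya and Li \cite{AL}. The use of entropy to exclude branching goes back to Rajala and Sturm \cite{RS}, in the setting of geodesics.

\subsubsection{Beyond the trace class}

In Section \ref{sec:counter} we take $q_k=k^{-1}\log^{11}(k+1)$, so that $Q$ belongs to every Schatten class of exponent $p>1$. We construct an autonomous field satisfying \eqref{A} such that, \emph{for every $x\in H$ and every $T>0$, a continuum of trajectories on $[0,T]$ starts from $x$} (Theorem \ref{T:counter}). The continuity equation then has infinitely many solutions for every initial probability measure. The field is bounded, and its $k$th coordinate decays faster than any power of $k$. A time-dependent variant is monotone (Corollary \ref{C:mono}). Thus neither condition in \eqref{A} can be relaxed to this $Q$, even if the other is kept in trace class form.

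The class \eqref{A} grows with $Q$, so the example also covers $Q=\mathrm{Id}$, the literal extension of the hypothesis in \cite{LS}. For $q_k=k^{-\alpha}$, the theory holds if $\alpha>1$ and can fail at every point if $\alpha<1$.

Continuous fields with nonuniqueness at every point \cite{Ha}, and Sobolev fields with nonuniqueness on sets of positive measure \cite{BCD}, are known in $\RR^d$. By \cite{CS,LS}, no such example satisfies \eqref{OSL}, so our mechanism is necessarily a high-dimensional one. In dimension $N$, a one-sided Lipschitz constant $\eps$ leaves room for a stretching rate of order $\eps N$ in one direction. We exploit this room near every point at once, while moving points very little, by a hierarchy of folds reminiscent of the laminates of convex integration \cite{MS}. Infinitely many such amplifiers are then run at times that accumulate at the initial time, as in Depauw's example \cite{De}.

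\subsection{Applications and further study}

Let $H=L^2(\mathbb T^d)$ and $Q=(1-\Delta)^{-\sigma/2}$. Then \eqref{A} describes fields with values in the Sobolev space $H^\sigma$ whose one-sided bound involves the $H^{-\sigma/2}$ norm. The critical exponent is $\sigma=d$. For $\sigma>d$, the theory applies, for instance, to the subdifferential of any convex function that is Lipschitz in $H^{-\sigma}$. It also covers additive noise (Remark \ref{R:noise}).

Some questions remain. We do not treat the logarithmic window between the two regimes, which contains $q_k=1/k$. Our counterexample is not a gradient, and we do not know whether gradient fields always have a residual set of points of uniqueness. Finally, the fields obtained by lifting a mean field game to a space of random variables typically do not have compact range. Theorem \ref{T:counter} shows that a theory for them must use more structure than \eqref{OSL}.

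\subsection{Notation}

We write $x_k=\ip{x}{e_k}$, $P_n$ for the projection onto the span of $e_1,\dots,e_n$, and $B_R$ for the ball of radius $R$ about the origin. The relative entropy of probability measures is $\Ent(\mu|\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu$, or $+\infty$ if $\mu\not\ll\nu$. It is jointly lower semicontinuous for weak convergence, and it does not increase when the same Markov kernel is applied to both measures. If $\mu$ is concentrated on $F$, then $\Ent(\mu|\nu)\ge-\log\nu(F)$. The constants $c,C>0$ may change from line to line.

\section{The ODE flow}\label{sec:flow}

Throughout this section, $b$ satisfies \eqref{A} and $q_k\to0$, so that $Q(\overline B_1)$ is compact and convex.

\subsection{Filippov solutions}

As in \cite{LS}, the ODE is understood in the sense of Filippov. Set
\[
\hat b(t,x)=\bigcap_{r>0}\overline{\mathrm{co}}\,\{b(t,y):|y-x|<r\}.
\]
A \emph{trajectory} is an absolutely continuous curve with $\dot X(t)\in\hat b(t,X(t))$ for a.e.\ $t$. The first lemma collects standard facts about monotone maps.

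\begin{lemma}\label{L:envelope}
\begin{enumerate}[(a)]
\item Both conditions in \eqref{A} hold for all elements of $\hat b(t,x)$ and $\hat b(t,y)$.
\item If $\ip{p-b(t,y)}{x-y}\ge-M|x-y|^2$ for some $M$ and all $y$ in a dense set, then $p\in\hat b(t,x)$.
\item There is a Borel set $\mathcal Z\subset[0,T]\times H$ outside which $\hat b=\{b\}$ and $b$ is continuous in $x$. Its time sections are null for every Gaussian measure on $H$ with independent, nondegenerate coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
The first condition in \eqref{A} passes to $\hat b$ because $Q(\overline B_1)$ is closed and convex. If $|x'-x|,|y'-y|<r$, local boundedness gives
\[
\ip{b(t,x')-b(t,y')}{x-y}\ge-C_1(t)\ip{Q(x-y)}{x-y}-O(r).
\]
This inequality survives taking closed convex hulls, and (a) follows.

If $p\notin\hat b(t,x)$, there are a unit vector $v$ and $c>0$ with $\ip{p-b(t,y)}{v}\ge c$ for all $y$ near $x$. Choose $y$ in the dense set with $|y-x-\lambda v|\le\lambda^2$. Then $\ip{p-b(t,y)}{x-y}\le-c\lambda+O(\lambda^2)$, which contradicts the hypothesis of (b) for small $\lambda>0$.

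The function $r\mapsto b_k(t,x+re_k)+C_1(t)q_kr$ is nondecreasing. By (a), the $k$th coordinate of any $p\in\hat b(t,x)$ lies between its one-sided limits at $r=0$. Let $\mathcal Z$ be the set where these limits differ for some $k$. For fixed $t$ and $k$, they differ at only countably many points of each line parallel to $e_k$, so Fubini's theorem applies. Outside $\mathcal Z$ the set $\hat b(t,x)$ is a singleton, and continuity follows from the compactness of $Q(\overline B_1)$.
\end{proof}

We write $b^n\to b$ if these fields satisfy \eqref{A} with common $C_0,C_1$, and $b^n(\cdot,y)\to b(\cdot,y)$ weakly in $L^1([0,T],H)$ for all $y$ in a dense set. An example is
\begin{equation}\label{reg}
b^n(t,y)=P_n\int b(t,P_ny+z)\varrho_n(z)\,dz,
\end{equation}
where $\varrho_n$ is a smooth probability density on $P_nH$ supported in $B_{1/n}$. These fields are locally Lipschitz in $y$ and satisfy \eqref{A} with $2C_0$ and $C_1$. By Lemma \ref{L:envelope}(c), they converge strongly in $L^1([0,T],H)$ for a dense set of $y$.

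\begin{lemma}\label{L:compact}
Let $b^n\to b$, and let $X^n$ be trajectories of $b^n$ on $[s,T]$ that converge at one fixed time. Then a subsequence converges uniformly to a trajectory of $b$.
\end{lemma}

\begin{proof}
By Gr\"onwall's inequality the $X^n$ are bounded, and so $\dot X^n(t)\in CC_0(t)Q(\overline B_1)$. Along a subsequence, $X^n\to X$ uniformly and $\dot X^n\to\dot X$ weakly in $L^1$. For $y$ in a countable dense set on which the fields converge, integrate
\[
\ip{\dot X^n-b^n(t,y)}{X^n-y}\ge-\|Q\|C_1(t)|X^n-y|^2
\]
over an arbitrary Borel set of times and pass to the limit. Then apply Lemma \ref{L:envelope}(b).
\end{proof}

\subsection{The set of forward trajectories}

Applying Lemma \ref{L:compact} to \eqref{reg} shows that a trajectory on $[0,T]$ passes through every $(s,x)$. By Lemma \ref{L:envelope}(a), any two trajectories satisfy
\begin{equation}\label{backward}
|X(s)-Y(s)|\le\exp\Big(\|Q\|\int_s^tC_1\Big)|X(t)-Y(t)|\quad\text{for }s\le t.
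\end{equation}
The backward flow is therefore well defined, Lipschitz, and surjective. Let $\Ncal_s$ be the set of $x$ from which more than one trajectory on $[s,T]$ starts. It is an $F_\sigma$ set, because by Lemma \ref{L:compact} the set of $x$ having two trajectories at uniform distance at least $1/m$ is closed.

The next result is a version of Kneser's theorem.

\begin{proposition}\label{P:Kneser}
A continuum of trajectories with distinct values at time $T$ starts from each $x\in\Ncal_s$. Moreover, for every $n$ there are universally measurable maps $\Ncal_s\ni x\mapsto X^j_x$, $j=1,\dots,n$, into the set of trajectories, such that $X_x^j(s)=x$ and the sets $\{X^j_x(T):x\in\Ncal_s\}$ are pairwise disjoint.
\end{proposition}

\begin{proof}
Let $X\neq Y$ start from $x$. By \eqref{backward}, $X(T)\ne Y(T)$. For $\sigma\in[s,T]$, let $X^{m,\sigma}$ follow $X$ until time $\sigma$ and the field $b^m$ of \eqref{reg} afterwards. Define $Y^{m,\sigma}$ in the same way. These curves depend continuously on $\sigma$, and $X^{m,s}=Y^{m,s}$, so together they form a path from $X$ to $Y$. Given $0<r<|X(T)-Y(T)|$, one of them, with $\sigma=\sigma_m$, ends at distance $r$ from $X(T)$. It is a trajectory of $\mathbf 1_{t\le\sigma_m}b+\mathbf 1_{t>\sigma_m}b^m$, and these fields converge to $b$. Lemma \ref{L:compact} gives a trajectory of $b$ from $x$ that ends at distance $r$ from $X(T)$.

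The trajectories form a closed subset of $C([s,T],H)$. The $n$-tuples of trajectories with a common initial point and distinct endpoints therefore form a Borel set. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, a Borel subset of a product of Polish spaces has a universally measurable selection over its projection. This gives the maps $X^j$. If $X^j_x(T)=X^{j'}_{x'}(T)$, then \eqref{backward} gives $x=x'$, and hence $j=j'$.
\end{proof}

\subsection{Solutions of the continuity equation}

\begin{definition}\label{D:CE}
A weakly continuous curve $(\mu_t)$ of probability measures on $H$ solves \eqref{CE} if there is a Borel field $v$, with $v\in\hat b$ for $\mu_t\,dt$-a.e.\ $(t,x)$ and $\iint|v|\,d\mu_t\,dt<\infty$, such that
\[
\frac d{dt}\int\psi\,d\mu_t=\int\ip{v}{\nabla\psi}\,d\mu_t
\]
for every smooth function $\psi$ of finitely many coordinates that is bounded and has bounded gradient.
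\end{definition}

We use the superposition principle in $\RR^\infty$ of Ambrosio and Trevisan \cite[Theorem 7.1]{AT}. It states that a weakly continuous probability solution of this identity, with each $v_k$ integrable, is the curve of marginals of a random path satisfying $\dot X_k=v_k(t,X)$ for all $k$. Since $|v|$ is integrable, the path is absolutely continuous in $H$. Thus every solution of \eqref{CE} is the curve of marginals of a random trajectory. Conversely, the marginals of a random trajectory with $\EE\int|\dot X|\,dt<\infty$ solve \eqref{CE}, with $v=\EE[\dot X(t)\,|\,X(t)]$, because $\hat b$ has closed convex values.

\section{The trace class regime}\label{sec:trace}

We now assume \eqref{A} with $\tr Q<\infty$. Fix $a\in H$, and let $\gamma=\gamma_a$ be the Gaussian measure with mean $a$ and covariance $Q$. It has full support.

\subsection{An entropy estimate}

\begin{proposition}\label{P:entropy}
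For $R>0$ there is $C_R$, depending only on $R$, $|a|$, $\tr Q$, and the $L^1$ norms of $C_0$ and $C_1$, with the following property. If $X$ is a random trajectory on $[s,T]$ with $|X(s)|\le R$, and $\mu_t$ is the law of $X(t)$, then
\[
\Ent(\mu_t|\gamma)\le\Ent(\mu_s|\gamma)+C_R\quad\text{for }s\le t\le T.
\]
\end{proposition}

The trajectory need not be a function of its initial point. This is why the estimate detects branching.

\begin{proof}
By Gr\"onwall's inequality, $|X|\le R'$ for a deterministic $R'$. Fix $n$ and $\delta>0$, let $g$ be the centered Gaussian density on $\RR^n=P_nH$ with covariance $\delta^2\mathrm{Id}$, and set
\[
\rho_t(z)=\EE\,g(z-P_nX(t)).
\]
Let $\EE_z$ be the expectation weighted by $g(z-P_nX(t))/\rho_t(z)$. Then $\del_t\rho+\dv(\rho v)=0$ with $v(t,z)=\EE_z[P_n\dot X(t)]$. The density $\rho$ has Gaussian decay and $|\log\rho|\le C(1+|z|^2)$, while $v$ and $\nabla v$ are bounded by a multiple of $C_0(t)$. Hence
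\[
\frac d{dt}\int\rho\log\rho=-\int\rho\dv v.
\]
Differentiating the weight in $z$ gives
\[
\dv v=\frac1{\delta^2}\sum_{k\le n}\mathrm{Cov}_z(\dot X_k,X_k)
=\frac1{2\delta^2}\,\EE_z\otimes\EE_z\,\ip{P_n(\dot X-\dot X')}{P_n(X-X')},
\]
where $X'$ is an independent copy of $X$.

Let $\bar q_n=\sup_{k>n}q_k$. The first condition in \eqref{A} gives $|\dot X-P_n\dot X|\le\bar q_nC_0(t)(1+R')$. Together with the second condition, this yields
\[
\ip{P_n(\dot X-\dot X')}{P_n(X-X')}\ge-C_1(t)\sum_{k\le n}q_k(X_k-X_k')^2-C\bar q_n(C_0(t)+C_1(t)),
\]
with $C$ independent of $n$ and $\delta$. Now $\frac12\EE_z\otimes\EE_z(X_k-X_k')^2=\Var_z(X_k)$, and
\[
\int\Var_z(X_k)\,\rho_t(z)\,dz\le\int\EE_z(X_k-z_k)^2\,\rho_t(z)\,dz=\delta^2.
\]
Therefore
\begin{equation}\label{ent1}
\frac d{dt}\int\rho\log\rho\le C_1(t)\tr Q+C\frac{\bar q_n}{\delta^2}(C_0(t)+C_1(t)).
\end{equation}

Let $\gamma^{n,\delta}=((P_n)_\#\gamma)*g$. Up to a constant independent of time,
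\[
\Ent(\rho_t|\gamma^{n,\delta})=\int\rho_t\log\rho_t+\sum_{k\le n}\frac{\EE(X_k(t)-a_k)^2}{2(q_k+\delta^2)}.
\]
The time derivative of the sum is at most
\[
\EE\big[|Q^{-1}\dot X|\,|X-a|\big]\le C_0(t)(1+R')(R'+|a|).
\]
We also have $\Ent(\rho_s|\gamma^{n,\delta})\le\Ent(\mu_s|\gamma)$. Combining these facts with \eqref{ent1} gives
\[
\Ent(\rho_t|\gamma^{n,\delta})\le\Ent(\mu_s|\gamma)+C_R+C\bar q_n\delta^{-2},
\qquad C_R=\int_0^T\big[C_1\tr Q+C_0(1+R')(R'+|a|)\big].
\]
The left side does not increase when both measures are projected onto the first $m\le n$ coordinates, and the projected measures do not depend on $n$. Let $n\to\infty$, then $\delta\to0$, and then $m\to\infty$, using lower semicontinuity in the last two steps.
\end{proof}

\subsection{The forward flow}

\begin{theorem}\label{T:flow}
Assume \eqref{A} and $\tr Q<\infty$, and let $s\in[0,T)$. Then $\Ncal_s$ is meager, and $\gamma_a(\Ncal_s)=0$ for every $a\in H$. For $x\notin\Ncal_s$, let $t\mapsto\phi_{t,s}(x)$ be the unique trajectory starting from $x$. The following hold.
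\begin{enumerate}[(i)]
\item For every Borel set $A$, $R>0$, and $t\in[s,T]$,
\[
\gamma_a(\{x\in B_R:\phi_{t,s}(x)\in A\})\le e^{C_R}\gamma_a(A).
\]
\item If $x\notin\Ncal_s$ and $s\le r\le t\le T$, then $\phi_{r,s}(x)\notin\Ncal_r$ and $\phi_{t,s}(x)=\phi_{t,r}(\phi_{r,s}(x))$.
\item If $b^n\to b$ and $x^n\to x\notin\Ncal_s$, then any trajectories of $b^n$ starting from $x^n$ at time $s$ converge uniformly to $\phi_{\cdot,s}(x)$.
\item For $\gamma_a$-a.e.\ $x$ and all $t\in[s,T]$, we have $\phi_{t,s}(x)=x+\int_s^tb(r,\phi_{r,s}(x))\,dr$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every translate of $\Ncal_s$ is $\gamma_0$-null, so $\Ncal_s$ is Haar null. In finite dimensions, the argument gives a proof of almost-everywhere uniqueness that does not use the Jacobian.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:flow}]
Let $F\subset B_R$ be compact, and let $F\ni x\mapsto X_x$ be a continuous family of trajectories with $X_x(s)=x$. We claim that
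\begin{equation}\label{area}
\gamma(\{X_x(t):x\in F\})\ge e^{-C_R}\gamma(F).
\end{equation}
Indeed, if $\gamma(F)>0$, draw $x$ from the normalized restriction of $\gamma$ to $F$. Then $\Ent(\mu_s|\gamma)=-\log\gamma(F)$, and $\mu_t$ is concentrated on the set on the left of \eqref{area}. The claim follows from Proposition \ref{P:entropy}.

Fix $n$, and take the selections $X^1,\dots,X^n$ of Proposition \ref{P:Kneser}. By Lusin's theorem, they are continuous on a compact set $F\subset\Ncal_s\cap B_R$ with $\gamma(F)\ge\frac12\gamma(\Ncal_s\cap B_R)$. The $n$ sets $\{X^j_x(T):x\in F\}$ are disjoint, so \eqref{area} gives
\[
1\ge\tfrac12ne^{-C_R}\gamma(\Ncal_s\cap B_R).
\]
Since $n$ and $R$ are arbitrary, $\gamma(\Ncal_s)=0$. A closed null set has empty interior, so the $F_\sigma$ set $\Ncal_s$ is meager.

Lemma \ref{L:compact} gives (iii), and in particular the continuity of the flow on $H\setminus\Ncal_s$. We obtain (i) by applying \eqref{area} to compact subsets of $\{x\in B_R\setminus\Ncal_s:\phi_{t,s}(x)\in A\}$. Statement (ii) follows by concatenating trajectories. Finally, by (i), Lemma \ref{L:envelope}(c), and Fubini's theorem, $(r,\phi_{r,s}(x))\notin\mathcal Z$ for $\gamma$-a.e.\ $x$ and a.e.\ $r$. This proves (iv).
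\end{proof}

\begin{remark}\label{R:noise}
If $W:[0,T]\to H$ is continuous, then $b(t,x+W_t)$ again satisfies \eqref{A}. Theorem \ref{T:flow} therefore applies, path by path, to $dX=b(t,X)\,dt+dW$, however degenerate the noise is.
\end{remark}

\subsection{The conservative and nonconservative equations}

\begin{theorem}\label{T:PDE}
Assume \eqref{A} and $\tr Q<\infty$.
\begin{enumerate}[(i)]
\item Let $\mu_s\ll\gamma$ be a probability measure with finite first moment. Then $\mu_t=(\phi_{t,s})_\#\mu_s$ is the unique solution of \eqref{CE} on $[s,T]$ with this datum. It satisfies $\mu_t\ll\gamma$, and $v=b$ almost everywhere in Definition \ref{D:CE}. If $\mu_s\le M\gamma$ is concentrated on $B_R$, then $\mu_t\le e^{C_R}M\gamma$.
\item Let $1\le p<\infty$ and $u_T\in L^p(\gamma)$. The function $u(t,\cdot)=u_T\circ\phi_{T,t}$ satisfies
\[
\|u(t,\cdot)\|_{L^p(B_R,\gamma)}\le e^{C_R/p}\|u_T\|_{L^p(\gamma)}.
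\]
It is the unique duality solution of \eqref{TE}. That is, up to null sets it is the only function such that $\int u(t,\cdot)\,d\mu_t=\int u_T\,d\mu_T$ for every solution of \eqref{CE} on $[t,T]$ whose datum has bounded support and bounded density. If $b^n\to b$, the corresponding solutions satisfy $u^n(t,\cdot)\to u(t,\cdot)$ in $L^p(B_R,\gamma)$ for all $t$ and $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every solution of \eqref{CE} is the curve of marginals of a random trajectory. Since $\mu_s(\Ncal_s)=0$, that trajectory is $\phi_{\cdot,s}(X(s))$ almost surely. The rest of (i) follows from Theorem \ref{T:flow}(i) and (iv).

In (ii), the bound is Theorem \ref{T:flow}(i). The duality identity follows from part (i), and it determines $u(t,\cdot)$ because the density of $\mu_t$ is arbitrary. For bounded continuous $u_T$, the convergence follows from Theorem \ref{T:flow}(iii) and dominated convergence. The general case follows by density, since $C_R$ is the same for all the $b^n$.
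\end{proof}

Uniqueness in (i) holds among all probability solutions, including singular ones. The formula in (ii) shows that duality solutions are renormalized.

\section{Beyond the trace class}\label{sec:counter}

In this section $H$ is infinite-dimensional and $q_k=k^{-1}\log^{11}(k+1)$.

\begin{theorem}\label{T:counter}
There is a Borel field $b:H\to H$ with the following properties.
\begin{enumerate}[(i)]
\item $\ip{b(x)-b(y)}{x-y}\ge-C\ip{Q(x-y)}{x-y}$ for all $x,y\in H$.
\item For every $m$, there is $C_m$ such that $\sup_x|b_k(x)|\le C_mk^{-m}$ for all $k$.
\item For every $x\in H$ and $T>0$, a continuum of trajectories on $[0,T]$ starts from $x$.
\end{enumerate}
\end{theorem}

By (i) and (ii), $b$ satisfies \eqref{A}. Its backward flow is thus Lipschitz and surjective, yet every fiber is uncountable.

The proof rests on a finite-dimensional amplifier, built in the next two subsections. There, $L$ is an integer larger than a universal constant, and
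\[
N=2^L,\qquad\kappa=\frac{4L^2}N,\qquad\eps=4N\kappa^2=\frac{64L^4}N,\qquad E=e^{\kappa N}=e^{4L^2},\qquad w_j=e^{-\kappa(j-1)}\in[E^{-1},1].
\]
We repeatedly use that $E$ exceeds any fixed power of $N$. Primes on curves denote derivatives with respect to a parameter $s\in[0,1]$.

\subsection{A linear model}

We first find a triangular linear flow that contracts at rate at most $\eps$ and transfers the first coordinate to the last with a large gain. It must keep working when the signs of the couplings are changed.

\begin{lemma}\label{L:linear}
There are $\beta_1,\dots,\beta_N\in C^{1,1}([0,1])$ with
\[
\beta_j(0)=0,\qquad|\beta_j|,|\beta_j'|,|\beta_j''|\le2E,\qquad\beta_N(1)\ge2E/N,
\]
and the following property. For all $\tau\in[-1,1]^{N-1}$ and $\xi\in\RR^N$, the curve $X(s)=M^\tau(s)\xi$ defined by
\[
X_j(s)=\xi_j+\beta_j(s)\sum_{k<j}\tau_k\tau_{k+1}\cdots\tau_{j-1}\,w_k\xi_k
\]
satisfies $X\cdot X'\ge-\frac\eps2|X|^2$. Consequently, $|X|\ge|\xi|/2$ and $|X'|\le4NE|X|$.
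\end{lemma}

\begin{proof}
Let $\alpha_1(s)=\eps s$, and define recursively
\[
\alpha_j'=\alpha_{j-1}'\min\{1,e^{2\alpha_j-2\kappa}\},\qquad\alpha_j(0)=0.
\]
Then $0\le\alpha_j'\le\eps$, and $|\alpha_j''|\le|\alpha_{j-1}''|+2\eps^2$, so that $|\alpha''_j|\le2N\eps^2\le1$. Separating variables gives
\[
\alpha_{j-1}-\alpha_j=\int_0^{\alpha_j}(e^{2\kappa-2r}-1)_+\,dr\le3\kappa^2.
\]
Hence $\alpha_N(1)\ge\eps-3N\kappa^2\ge\kappa$. The functions $\beta_j=(1-e^{-\alpha_j})/w_j$ satisfy the stated bounds, since $\beta_N(1)\ge(1-e^{-\kappa})e^{-\kappa}E\ge\kappa E/2$.

Write $X_j=\xi_j+\beta_jF_j$ and $G_j=F_j+w_j\xi_j$, so that $F_1=0$ and $F_j=\tau_{j-1}G_{j-1}$. Then
\[
G_j=e^{-\alpha_j}F_j+w_jX_j\quad\text{and}\quad X_j'=\alpha_j'e^{-\alpha_j}F_j/w_j,
\]
and therefore
\[
2X_jX_j'+\alpha_j'X_j^2=\frac{\alpha_j'}{w_j^2}\big(G_j^2-e^{-2\alpha_j}F_j^2\big).
\]
We have $F_j^2\le G_{j-1}^2$, and the definition of $\alpha_j$ gives $\alpha_j'e^{-2\alpha_j}/w_j^2\le\alpha_{j-1}'/w_{j-1}^2$. The sum over $j$ of the right side is thus nonnegative, which gives $2X\cdot X'\ge-\eps|X|^2$. The last two bounds follow from Gr\"onwall's inequality and $|X'|\le2NE|\xi|$.
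\end{proof}

\subsection{Folding}

The linear flow moves points by large amounts. We now fold it so that its displacement is tiny. Fix $\delta>0$ and set $\eta=E^{3L}\delta$.

\begin{definition}\label{D:move}
A \emph{move} with domain $D\subset\RR^N$ is a family of $C^{1,1}$ curves $Z(\cdot,x):[0,1]\to\RR^N$, $x\in D$, with $Z(0,x)=x$ and $|Z'|,|Z''|\le\eta$, such that every difference $\Delta=Z(\cdot,x)-Z(\cdot,y)$ satisfies
\begin{equation}\label{move}
\Delta\cdot\Delta'\ge-\eps|\Delta|^2\quad\text{and}\quad s|\Delta'|\le E^2|\Delta|.
\end{equation}
\end{definition}

No continuity in $x$ is required.

\begin{proposition}\label{P:amplifier}
There are $L+1$ moves, the first with domain $\RR^N$ and each ending in the domain of the next, whose composition $\Phi:\RR^N\to\RR^N$ has the following property. For every $x\in\RR^N$, there is a subinterval of $(0,\delta)$ on which the last coordinate of $\Phi(x+re_1)$ is an affine function of $r$, with image of length at least $e^{3L^2}\delta$.
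\end{proposition}

\begin{proof}
Set $\theta=1/N$ and $\rho_l=\sqrt N\,\delta\,E^{3(L-l)}$ for $1\le l\le L$.

\smallskip\noindent\emph{Step 1: cells.}
The dyadic intervals of level $l$ are the $N/2^l$ consecutive blocks of length $2^l$ in $\{1,\dots,N\}$. Such an interval $I$ has a left half $I^-$ and a right half $I^+$. We define signs $\sigma^l_j(x)$ recursively, starting from $\sigma^0_j=1$. For $I$ of level $l$, set
\[
n_I(x)=\sum_{k\in I^-}\sigma^{l-1}_k(x)w_ke_k,\qquad g_I(x)=\frac{n_I(x)\cdot x}{\rho_l},
\]
and
\[
\sigma^l_j=\sigma_j^{l-1}\ \text{ for }j\in I^-,\qquad\sigma^l_j=(-1)^{\lfloor g_I\rfloor}\sigma_j^{l-1}\ \text{ for }j\in I^+.
\]
An \emph{$l$-cell} is a set obtained by prescribing the integers $\lfloor g_I\rfloor$ for all $I$ of level at most $l$. The only $0$-cell is $\RR^N$. On an $(l-1)$-cell, the vectors $n_I$ of level $l$ are constant and mutually orthogonal, and $E^{-1}\le|n_I|\le\sqrt N$.

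Let $D_0=\RR^N$, and let $D_l$ be the set where $\dist(g_I,\ZZ)\ge\theta(1-\frac l{2L})$ for all $I$ of level at most $l$. Induction on the level shows that
\begin{equation}\label{sep}
\text{if }x\in D_l\text{ and }|x-y|<\frac{\theta\rho_l}{2\sqrt N},\text{ then }x\text{ and }y\text{ lie in the same }l\text{-cell.}
\end{equation}

\smallskip\noindent\emph{Step 2: the first $L$ moves open gaps between the cells.}
For $x\in D_{l-1}$, set
\[
Z_l(s,x)=x+2\theta s\rho_l\sum_{I\text{ of level }l}\Big(\tfrac12-g_I(x)+\lfloor g_I(x)\rfloor\Big)\frac{n_I(x)}{|n_I(x)|^2}.
\]
The speed is at most $\theta\sqrt NE\rho_l\le\eta$. The linear functions $g_I$ of lower level therefore change by at most $\theta N/E^2\le\theta/(2L)$, and the point stays in its $(l-1)$-cell. At level $l$, the fractional part of $g_I$ is contracted toward $\frac12$ and ends in $[\theta,1-\theta]$. So $Z_l(1,x)$ lies in $D_l$ and in the same $l$-cell as $x$.

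We check \eqref{move}. If $x$ and $y$ lie in different $(l-1)$-cells, then \eqref{sep} and the speed bound give $|\Delta|\ge\theta\rho_{l-1}/(4\sqrt N)$. Hence $|\Delta'|\le8NE^{-2}|\Delta|\le\eps|\Delta|$.

If they lie in the same $(l-1)$-cell, the component of $\Delta$ orthogonal to all the $n_I$ of level $l$ is constant. Its component along $n_I$ is a fixed multiple of
\[
f(s)=(1-2\theta s)g+2\theta sm,\qquad g=g_I(x)-g_I(y),\quad m=\lfloor g_I(x)\rfloor-\lfloor g_I(y)\rfloor.
\]
After a change of sign we may assume $g,m\ge0$, and then $-4\theta f\le f'\le f/s$. Since $4\theta\le\eps$, \eqref{move} follows.

\smallskip\noindent\emph{Step 3: the last move is the folded linear flow.}
Let $\omega(r)=\dist(r,2\ZZ)$, which has slope $(-1)^m$ on $[m,m+1]$. For $x\in D_L$ and $1\le l\le L$, define
\[
Y^l_j(s,x)=x_j+\beta_j(s)\sum_{i=1}^l\ \sum_{\substack{I\text{ of level }i\\ j\in I^+}}\sigma^{i-1}_j(x)\,\rho_i\,\omega(g_I(x)).
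\]
The inner sum has at most one term. The last move is $Y=Y^L$. It satisfies $|Y'|,|Y''|\le4\sqrt NE\rho_1\le\eta$.

We claim that, if $x$ and $y$ lie in the same $(l-1)$-cell, then
\begin{equation}\label{gauge}
\Delta^l(s):=Y^l(s,x)-Y^l(s,y)=M^\tau(s)(x-y)
\end{equation}
for some $\tau\in[-1,1]^{N-1}$ independent of $s$. Write $\sigma=\sigma^{l-1}(x)=\sigma^{l-1}(y)$. Given $k<j$, there is exactly one $I$ with $k\in I^-$ and $j\in I^+$; let $i$ be its level. We compute the coefficient of $\beta_jw_k(x_k-y_k)$ in $\Delta^l_j$.
\begin{itemize}
\item If $i>l$, it is $0$.
\item If $i=l$, it is $\vartheta_I\sigma_j\sigma_k$, where $\vartheta_I\in[-1,1]$ satisfies $\omega(g_I(x))-\omega(g_I(y))=\vartheta_I(g_I(x)-g_I(y))$.
\item If $i<l$, it is $(-1)^{\lfloor g_I\rfloor}\sigma_j^{i-1}\sigma_k^{i-1}=\sigma^i_j\sigma^i_k$. This equals $\sigma_j\sigma_k$, because higher levels multiply both signs by the same factor.
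\end{itemize}
For each $I$ of level $l$, take $\tau_m=\vartheta_I\sigma_m\sigma_{m+1}$ if $m=\max I^-$, and $\tau_m=0$ if $m=\max I$. For all other $m$, take $\tau_m=\sigma_m\sigma_{m+1}$. The three coefficients above then equal $\tau_k\cdots\tau_{j-1}$, which proves \eqref{gauge}. If $l=L$ and the two points lie in the same $L$-cell, we may take all $\tau_m=\pm1$, depending only on the cell.

Now let $x,y\in D_L$, and let $l\le L$ be the largest index for which they lie in the same $(l-1)$-cell. If $l=L$, then \eqref{move} follows from \eqref{gauge} and Lemma \ref{L:linear}. Otherwise they lie in different $l$-cells, and \eqref{sep} and Lemma \ref{L:linear} give $|\Delta^l|\ge\theta\rho_l/(4\sqrt N)$. The levels above $l$ contribute
\[
|\Delta-\Delta^l|+|\Delta'-(\Delta^l)'|\le16\sqrt NE\rho_{l+1}\le\zeta|\Delta^l|,\qquad\zeta=64N^2E^{-2}.
\]
By Lemma \ref{L:linear},
\[
\Delta\cdot\Delta'\ge-\Big(\frac\eps2+\zeta(4NE+2)\Big)|\Delta^l|^2\quad\text{and}\quad|\Delta'|\le(4NE+\zeta)|\Delta^l|.
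\]
Since $\zeta NE=64N^3/E$ is negligible compared with $\eps$, and $|\Delta|\ge(1-\zeta)|\Delta^l|$, we obtain \eqref{move}.

\smallskip\noindent\emph{Step 4: amplification.}
Consider an open segment of length at most $\delta$, contained in $D_{l-1}$ and in one $(l-1)$-cell. Each $g_I$ of level $l$ varies by at most $\sqrt N\delta/\rho_l\le1$ along it, and so crosses at most one integer. There are at most $N/2$ such functions. Hence an open subsegment of relative length at least $1/N$ lies in one $l$-cell. On that cell, $Z_l(1,\cdot)$ is affine with linear part $\mathrm{Id}-2\theta\Pi_l$, where $\Pi_l$ is an orthogonal projection. The image is again a segment of length at most $\delta$, contained in $D_l$ and in one $l$-cell.

Apply this for $l=1,\dots,L$, starting from $\{x+re_1:0<r<\delta\}$. We obtain an interval of values of $r$, of length at least $N^{-L}\delta$, which the first $L$ moves map affinely into one $L$-cell. The derivative of this map is
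\[
v=(\mathrm{Id}-2\theta\Pi_L)\cdots(\mathrm{Id}-2\theta\Pi_1)e_1,
\]
so $|v|\le1$ and $|v-e_1|\le2\theta L$. By \eqref{gauge}, the last coordinate of $\Phi$ has slope
\[
v_N+\beta_N(1)\sum_{k<N}\pm w_kv_k
\]
on this interval. The sum has modulus at least $1-2\theta L\sqrt N\ge\frac12$, so the slope has modulus at least $E/(2N)$. The image therefore has length at least $\frac12EN^{-L-1}\delta\ge e^{3L^2}\delta$.
\end{proof}

\subsection{From moves to velocity fields}

The curves of a move need not fill space. We complete them to a field using the extension argument of Minty \cite{Mi} and Debrunner and Flor \cite{DF}. Time is treated as an extra variable, so that the final field can be made autonomous.

\begin{lemma}\label{L:extension}
Let $Z$ be a move and $J=(t_0,t_0+\ell)$ with $\ell\le1$. Set $s(t)=\sin^2\frac{\pi(t-t_0)}{2\ell}$ and $z_x(t)=Z(s(t),x)$. There is a Borel map $h:\RR\times\RR^N\to\RR^N$, with $|h|\le C\eta/\ell$ and $h(t,\cdot)=0$ for $t\notin J$, such that
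\begin{equation}\label{joint}
(p-p')\cdot(y-y')\ge-\frac{C\eps}\ell|y-y'|^2-\frac{CE^4\eta^2}{\eps\ell^3}|t-t'|^2
\end{equation}
whenever each of $(t,y,p)$ and $(t',y',p')$ belongs to the graph of $h$ or has the form $(t,z_x(t),\dot z_x(t))$ with $t\in J$. The constant $C$ is universal.
\end{lemma}

\begin{proof}
Let $\mathcal G$ consist of the triples $(t,z_x(t),\dot z_x(t))$ with $t\in J$, and all triples $(t,y,0)$ with $t\notin J$. We first verify \eqref{joint} on $\mathcal G$.

We have $|\dot z_x|\le V:=C\eta/\ell$ and $|\ddot z_x|\le C\eta/\ell^2$, and $\dot z_x$ vanishes at both ends of $J$. If $t\in J$ and $t'\notin J$, then $|p-p'|\le C\eta\ell^{-2}|t-t'|$, and \eqref{joint} follows from Young's inequality. The case $t,t'\notin J$ is trivial.

Let $t'\le t$ both lie in $J$, with $y=z_x(t)$ and $y'=z_{x'}(t')$. Write $y-y'=d+e$, where $d=z_x(t)-z_{x'}(t)$ and $e=z_{x'}(t)-z_{x'}(t')$. Since $\sqrt s$ is $C/\ell$-Lipschitz, Definition \ref{D:move} gives
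\[
|e|\le\frac{C\eta\sqrt{s(t)}}\ell|t-t'|,\qquad|\dot d|\le\frac{CE^2}{\ell\sqrt{s(t)}}|d|,\qquad\dot d\cdot d\ge-\frac{C\eps}\ell|d|^2.
\]
It follows that
\[
\begin{aligned}
(p-p')\cdot(y-y')&=\dot d\cdot d+\dot d\cdot e+(\dot z_{x'}(t)-\dot z_{x'}(t'))\cdot(y-y')\\
&\ge-\frac{C\eps}\ell|d|^2-\frac{CE^2\eta}{\ell^2}|t-t'|\,(|d|+|y-y'|).
\end{aligned}
\]
Using $|d|\le|y-y'|+V|t-t'|$ and Young's inequality, we obtain \eqref{joint}.

By Zorn's lemma, $\mathcal G$ is contained in a maximal set $\hat{\mathcal G}\subset\RR\times\RR^N\times\overline B_V$ on which \eqref{joint} holds. This set is closed, and its section over each $(t,y)$ is convex. We claim that every section is nonempty.

Let $\alpha,\beta$ be the two coefficients in \eqref{joint}. We need $p\in\overline B_V$ such that
\[
f_i(p):=(p-p_i)\cdot(y-y_i)+\alpha|y-y_i|^2+\beta|t-t_i|^2\ge0\quad\text{for all }(t_i,y_i,p_i)\in\hat{\mathcal G}.
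\]
By compactness, it is enough to treat finitely many triples. By the minimax theorem, it is then enough to find, for each probability vector $\lambda$, some $p\in\overline B_V$ with $\sum\lambda_if_i(p)\ge0$. The choice $p=\sum\lambda_ip_i$ gives
\[
\sum_i\lambda_if_i(p)\ge\frac12\sum_{i,j}\lambda_i\lambda_j\big[(p_i-p_j)\cdot(y_i-y_j)+\alpha|y_i-y_j|^2+\beta|t_i-t_j|^2\big]\ge0.
\]
This proves the claim. The element $h(t,y)$ of least norm in the section is a Borel function of $(t,y)$, and it vanishes for $t\notin J$.
\end{proof}

\subsection{Nonuniqueness from every point}

\begin{proof}[Proof of Theorem \ref{T:counter}]
The coordinate $x_1$ will serve as a clock. Let $(r_i)_{i\ge1}$ enumerate the rationals. For each $i$ we build a cascade of amplifiers, on its own set of coordinates, that causes branching when the clock reads $r_i$.

\smallskip\noindent\emph{Step 1: the cascades.}
Set $L_n=\lceil\sqrt n\,\rceil$, $\delta_n=e^{-n^2}$, and $n_i=n_0+i^2$, where $n_0$ is large. For $n\ge n_i$, \emph{stage} $(i,n)$ consists of the moves of Proposition \ref{P:amplifier} with $L=L_n$ and $\delta=\delta_{n+1}$. Its output has length at least $e^{3n}\delta_{n+1}\ge\delta_n$.

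Distribute $e_2,e_3,\dots$ among the stages in order of increasing $n$, giving $2^{L_n}-1$ vectors to stage $(i,n)$. These are its coordinates $2,\dots,2^{L_n}$. Its first coordinate is the last coordinate of stage $(i,n+1)$. Let $H_i$ be the closed span of the coordinates of all stages $(i,n)$, so that $H=\RR e_1\oplus\bigoplus_iH_i$.

There are fewer than $2L$ values of $n$ with $L_n=L$, and at most $L$ values of $i$ for each of them. Every coordinate $e_k$ used by stage $(i,n)$ therefore satisfies
\begin{equation}\label{index}
k\le CL_n^22^{L_n},\quad\text{and hence}\quad q_k\ge cL_n^92^{-L_n}\quad\text{and}\quad n\ge c\log^2k.
\end{equation}

Divide $(r_i+\frac1{n+1},r_i+\frac1n)$ into $L_n+1$ equal intervals, of length $\ell\ge cL_n^{-5}$. Run the moves of stage $(i,n)$ on them in order, by means of Lemma \ref{L:extension}. Here $\eta=\exp(12L_n^3-(n+1)^2)$ and $L_n^3=O(n^{3/2})$. For $n_0$ large, and for every coordinate $e_k$ of the stage, we thus have
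\begin{equation}\label{costs}
\frac\eps\ell\le CL_n^92^{-L_n}\le Cq_k,\qquad\frac\eta\ell+\frac{E^4\eta^2}{\eps\ell^3}\le e^{-n^2/2}.
\end{equation}

Let $h^i:\RR\times H_i\to H_i$ be the sum of the resulting fields over all moves of all stages $(i,n)$. At each time at most one term is nonzero, so at most two terms enter when two points are compared. By \eqref{joint} and \eqref{costs},
\begin{equation}\label{jointi}
\ip{h^i(t,y)-h^i(t',y')}{y-y'}\ge-C\ip{Q(y-y')}{y-y'}-Ce^{-n_i^2/2}|t-t'|^2.
\end{equation}
The same inequality holds if $h^i(t,y)$ is replaced by the velocity of a curve that follows the current move and is at $y$ at time $t$.

Writing $x^i$ for the component of $x$ in $H_i$, define
\[
b(x)=e_1+\sum_ih^i(x_1,x^i).
\]
Summing \eqref{jointi} over $i$ gives (i). Each coordinate $e_k$ with $k\ge2$ is used by at most two stages. Hence \eqref{index} and \eqref{costs} give $|b_k|\le C\exp(-c\log^4k)$, which is (ii).

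\smallskip\noindent\emph{Step 2: one cascade branches from every point.}
Fix $i$ and $y\in H_i$, and consider the field $b^i=(1,h^i)$ on $\RR\times H_i$. We show that it has two trajectories from $(r_i,y)$ that differ when the clock reads $r_i+1/n_i$.

For $n\ge n_i$ and $0<r<\delta_{n+1}$, add $r$ to the coordinate of $y$ that is the first coordinate of stage $(i,n)$. Let $y^{n,r}$ stay at this point until the clock reads $r_i+\frac1{n+1}$, and then follow the moves of stages $(i,n),(i,n-1),\dots,(i,n_i)$.

When stage $(i,m)$ begins, its coordinates $2,\dots,2^{L_m}$ have not moved and do not depend on $r$. Suppose that, on some interval of values of $r$, its first coordinate is affine in $r$ with image of length at least $\delta_{m+1}$. This is true for $m=n$. By Proposition \ref{P:amplifier}, on a subinterval its last coordinate at the end of the stage is affine in $r$, with image of length at least $\delta_m$. This is the same supposition for stage $(i,m-1)$. By downward induction, there are two values of $r$ for which the curves $y^{n,r}$ end at distance at least $\delta_{n_i}/2$ from each other.

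By the sentence following \eqref{jointi} and Lemma \ref{L:envelope}(b), these two curves, together with the clock, are trajectories of the field obtained from $b^i$ by switching off $h^i$ during the first $\frac1{n+1}$ units of time. As $n\to\infty$, these fields converge to $b^i$ and the initial points converge to $(r_i,y)$. Lemma \ref{L:compact} gives two trajectories of $b^i$ from $(r_i,y)$ that end at distance at least $\delta_{n_i}/2$.

\smallskip\noindent\emph{Step 3: conclusion.}
Given $x\in H$ and $T>0$, choose $i$ with $x_1<r_i<r_i+1/n_i<x_1+T$. This is possible because $n_i\to\infty$ and every interval contains infinitely many $r_i$. Let $X$ be any trajectory of $b$ from $x$. Then $X_1(t)=x_1+t$, and $X^i=x^i$ until the clock reaches $r_i$. From then on, replace $X^i$ by either of the two curves of Step 2 with $y=x^i$, extended by a constant after the cascade ends.

Both modified curves are trajectories of $b$. Indeed, the different components interact only through the clock, so we may add the inequality of Lemma \ref{L:envelope}(a) for $b^i$ to the one for $b-h^i$, and then apply Lemma \ref{L:envelope}(b). Thus $x\in\Ncal_0$, and Proposition \ref{P:Kneser} gives (iii).
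\end{proof}

\begin{corollary}
For the field of Theorem \ref{T:counter}, every $T>0$, and every probability measure $\mu_0$ on $H$, the equation \eqref{CE} has infinitely many solutions on $[0,T]$ with datum $\mu_0$.
\end{corollary}

\begin{proof}
Since $\Ncal_0=H$, the $n$ selections of Proposition \ref{P:Kneser} are defined everywhere. Pushing $\mu_0$ forward by them gives $n$ solutions that are mutually singular at time $T$, and $n$ is arbitrary.
\end{proof}

The field of Theorem \ref{T:counter} satisfies the first condition in \eqref{A} with a trace class operator. Our last result is the complementary statement for the second condition.

\begin{corollary}\label{C:mono}
There is a field on $[0,1]\times H$ satisfying \eqref{A} with $C_0$ constant and $C_1=0$, for which a continuum of trajectories starts from every point at time $0$.
\end{corollary}

\begin{proof}
Take the single cascade $h=h^1$ with $r_1=0$, extended by zero to the other coordinates, and regard the clock as time. By Step 2 above, two trajectories of $h$ start from every point at time $0$.

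Let $\Pi_n$ be the projection onto the coordinates used by stages $(1,n_1),\dots,(1,n)$. Set $A(t)=CL_n^92^{-L_n}\Pi_n$ for $\frac1{n+1}<t\le\frac1n$ and $n\ge n_1$, and $A(t)=0$ otherwise. Let $\Lambda(t)=\exp\int_0^tA$, and define
\[
b(t,y)=A(t)y+\Lambda(t)h(t,\Lambda(t)^{-1}y).
\]
During stage $(1,n)$, the operator $\Lambda(t)$ acts as a scalar on the range of $\Pi_n$, which contains all the coordinates involved in $h(t,\cdot)$. By \eqref{joint} with $t=t'$ and \eqref{costs}, $b(t,\cdot)$ is monotone if $C$ is large. By \eqref{index} and \eqref{costs}, $|Q^{-1}b(t,y)|\le C(1+|y|)$. Finally, multiplication by $\Lambda(t)$ maps trajectories of $h$ to trajectories of $b$, and Proposition \ref{P:Kneser} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} G.~Aishwarya and D.~Li. The Kneser--Poulsen phenomena for entropy. arXiv:2409.03664.

\bibitem{A} L.~Ambrosio. Transport equation and Cauchy problem for $BV$ vector fields. \emph{Invent. Math.} 158 (2004), 227--260.

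\bibitem{ABRV} L.~Ambrosio, S.~Bianchini, F.~Renzi, and F.~Vitillaro. Non-branching properties of regular Lagrangian flows and well posedness of the continuity equation in the class of nonnegative solutions. arXiv:2610.17129.

\bibitem{AF} L.~Ambrosio and A.~Figalli. On flows associated to Sobolev vector fields in Wiener spaces: an approach \`a la DiPerna--Lions. \emph{J. Funct. Anal.} 256 (2009), 179--214.

\bibitem{AT} L.~Ambrosio and D.~Trevisan. Well-posedness of Lagrangian flows and continuity equations in metric measure spaces. \emph{Anal. PDE} 7 (2014), 1179--1234.

\bibitem{BJM} F.~Bouchut, F.~James, and S.~Mancini. Uniqueness and weak stability for multi-dimensional transport equations with one-sided Lipschitz coefficient. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 4 (2005), 1--25.

\bibitem{BCD} E.~Bru\'e, M.~Colombo, and C.~De~Lellis. Positive solutions of transport equations and classical nonuniqueness of characteristic curves. \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1055--1090.

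\bibitem{CS} P.~Cardaliaguet and P.~E. Souganidis. On first order mean field game systems with a common noise. \emph{Ann. Appl. Probab.} 32 (2022), 2289--2326.

\bibitem{Cr} A.~B. Cruzeiro. \'Equations diff\'erentielles sur l'espace de Wiener et formules de Cameron--Martin non-lin\'eaires. \emph{J. Funct. Anal.} 54 (1983), 206--227.

\bibitem{DFR} G.~Da~Prato, F.~Flandoli, and M.~R\"ockner. Uniqueness for continuity equations in Hilbert spaces with weakly differentiable drift. arXiv:1305.7148.

\bibitem{DF} H.~Debrunner and P.~Flor. Ein Erweiterungssatz f\"ur monotone Mengen. \emph{Arch. Math.} 15 (1964), 445--447.

\bibitem{De} N.~Depauw. Non unicit\'e des solutions born\'ees pour un champ de vecteurs $BV$ en dehors d'un hyperplan. \emph{C. R. Math. Acad. Sci. Paris} 337 (2003), 249--252.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

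\bibitem{Ha} P.~Hartman. A differential equation with non-unique solutions. \emph{Amer. Math. Monthly} 70 (1963), 255--259.

\bibitem{Ke} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KR} A.~V. Kolesnikov and M.~R\"ockner. On continuity equations in infinite dimensions with non-Gaussian reference measure. arXiv:1303.7184.

\bibitem{LS} P.-L. Lions and B.~Seeger. Transport equations and flows with one-sided Lipschitz velocity fields. arXiv:2306.13288.

\bibitem{Mi} G.~J. Minty. On the simultaneous solution of a certain system of linear inequalities. \emph{Proc. Amer. Math. Soc.} 13 (1962), 11--12.

\bibitem{MS} S.~M\"uller and V.~\v{S}ver\'ak. Convex integration for Lipschitz mappings and counterexamples to regularity. \emph{Ann. of Math.} 157 (2003), 715--742.

\bibitem{RS} T.~Rajala and K.-T. Sturm. Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces. arXiv:1207.6754.

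\bibitem{Tr} D.~Trevisan. Lagrangian flows driven by $BV$ fields in Wiener spaces. arXiv:1310.5655.

\end{thebibliography}

\end{document}
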